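\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\sc Rational Expectations in Matching with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When agents care about other people's matches, a pair that considers blocking must forecast how the market will respond. The extensions of Gale--Shapley stability known to exist for all preferences let the pair fear a response that need not occur. We prove that correct forecasts are compatible with existence, once the matching is drawn by lottery and each agent evaluates deviations knowing only her own match. Every finite two-sided one-to-one market with arbitrary externalities has a lottery and a rematching rule with three properties. Each deviation sets off a chain of rematches that leaves the other agents stably matched. The deviators' conjecture is exactly the distribution of the result. No agent or pair wants to deviate. The solution is Gale--Shapley stability without externalities and mixed Nash equilibrium on normal-form games, so the theorem contains both classical existence theorems. A parallel result holds for many-to-one labor markets with wages and peer effects. The proof replaces independent mixing by monomer--dimer measures, under which learning that a match has formed and making it form lead to the same distribution. Four counterexamples mark the limits of the result.

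\bigskip
\noindent\textbf{Keywords:} Matching, Externalities, Stability, Rational Expectations.\\
\textbf{JEL Codes:} C62, C72, C78, D62, D84
\end{abstract}

\newpage

\begin{quote}
{\it\footnotesize \emph{Gratiano:} Your fortune stood upon the caskets there,
And so did mine too, as the matter falls; [...]
I got a promise of this fair one here
To have her love, provided that your fortune
Achieved her mistress.}

\hfill ---{\footnotesize The Merchant of Venice, Act 3, Scene 2 (W. Shakespeare)}---
\end{quote}

\section{Introduction}

\subsection*{Motivation \& Results}

\noindent In {\sc The Merchant of Venice}, Portia's marriage is settled by a lottery, and Nerissa will have Gratiano only if that lottery gives Portia to Bassanio. The scene has both ingredients of this paper: the value of one match depends on another, and the outcome is random. The first is common in markets. Students care about their classmates, doctors about their spouses' jobs, and firms about their rivals' hires. We show that the second is what a theory of such markets needs if its agents are to hold correct beliefs.

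\medskip

\noindent Under externalities, a blocking pair must predict what the others will do after it forms, and the literature has had to choose between accuracy and existence. P-stability assumes that abandoned partners stay single and nobody else moves. The rational expectations of Li (1993) assume that the others settle in a stable matching of the reduced market. Both solutions can be empty. Sasaki and Toda (1996), Hafalir (2008), and Nicol\`o, Salmaso and Saulle (2026) obtain existence by giving the pair a set of conjectures and letting the worst one deter it. The deterring conjecture need not be what would happen, and may have no chance of happening.

\medskip

\noindent Nicol\`o, Salmaso and Saulle (henceforth NSS) supply the matching counterpart of rationalizability. We ask for the counterpart of Nash equilibrium. Is there an extension of Gale--Shapley stability that exists for all preferences, and in which agents maximize expected utility under conjectures that are true?

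\medskip

\noindent Our main result says that there is (Theorem \ref{main}). Every finite two-sided one-to-one market has a lottery over matchings and a rule for reacting to deviations such that:
\begin{enumerate}
\item no agent or pair expects to gain from deviating, either before the draw or after each has learned her own match;
\item a deviation spreads only through agents who lose a partner and look for another, and it ends with the other agents stably matched, given how they value partners in equilibrium;
\item the deviators' conjecture is the true distribution of the final matching, whichever partners they leave behind.
\end{enumerate}
Without externalities the solution yields exactly the stable matchings. On a normal-form game it yields exactly the mixed Nash equilibria (Proposition \ref{classical}). Theorem \ref{main} thus contains the existence theorems of Gale and Shapley (1962) and of Nash (1950). All of its conjectures and outcomes are rationalizable in the sense of NSS (Proposition \ref{refine}).

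\medskip

\noindent The obstacle to such a theorem is informational. Nash's players mix independently, so a player's action says nothing about the others. Partners cannot be drawn independently: being hired reveals that a competitor was not. The true consequence of moving to a new partner therefore tends to depend on the current one. An agent may then prefer $j$ while she is with $k$ and prefer $k$ while she is with $j$, and deferred acceptance has no ranking to work with.

\medskip

\noindent We use lotteries in which the probability of a matching is proportional to a product of weights, one for each of its matches, and limits of such lotteries. To rematch after a deviation, draw a second matching that contains the deviating pair and copy it along the one alternating path or cycle through that pair. The result is distributed exactly like the second matching, whoever the former partners were. So a local chain of rematches turns a conditional probability into a true forecast. A fixed point in the weights then clears the market.

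\medskip

\noindent We give three further existence results. Many-to-one labor markets with wages and arbitrary peer effects have competitive equilibria with rational expectations (Theorem \ref{wages}). The lottery of Theorem \ref{main} is the steady state of a process with continual turnover, in which conjectures are exact posteriors at all times (Theorem \ref{dynamic}). And Li's recursion can be imposed on every deviation that the market does not absorb at its going terms (Theorem \ref{public}).

\medskip

\noindent The information assumptions matter. We show that existence fails if agents see the whole matching, if abandoned agents cannot rematch, or if every deviation is announced, as in Li's original notion. Without wages, it also fails if a proposer draws inferences from being accepted (Proposition \ref{limits}).

\subsection*{Related Work}

The conjectural approach is due to Sasaki and Toda (1996), who also show that Li's solution can be empty. Hafalir (2008) enlarges Li's conjectures until existence returns, and Doval and Schenone (2024) carry that method to dynamic markets. NSS, our starting point, derive conjectures by iterated elimination. We keep their premise that a conjecture depends only on the contemplated partner. All of these papers evaluate a deviation by its worst case.

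Pycia and Yenmez (2023) obtain existence with a fixed counterfactual under a substitutability condition. In Fisher and Hafalir (2016) and Greinecker and Kah (2021), a pair takes an aggregate externality as given, so the response to a deviation plays no role. Rostek and Yoder (2024) prove existence for all preferences when agents have correct beliefs about which contracts others will choose. As NSS point out, that solution does not reduce to Gale--Shapley stability. Bich and Morhaim (2020) prove existence of pairwise stable weighted networks, in which links do not compete for an agent's capacity. Castera, Fixary and Laraki (2026) add capacities and show that the matching version of that notion can be empty under externalities.

Several of our ingredients are borrowed. Evaluating an option by the payoff conditional on its being chosen appears in Spohn (2003) and Jehiel and Samet (2007). Chakraborty, Citanna and Ostrovsky (2010) study stability when agents see only their own matches, and Liu (2020) studies inference within a blocking pair; in both the uncertainty is exogenous. Aspiration levels go back at least to Bennett (1983), and our no-blocking condition is a form of the strong stability of Roth, Rothblum and Vande Vate (1993). Product lotteries on matchings are the monomer--dimer measures of Heilmann and Lieb (1972), and the path exchanges in Lemmas \ref{switch} and \ref{corr} are standard in that theory; see also van den Berg (1999). Lemma \ref{repair} is the proposal argument of Roth and Vande Vate (1990) and Blum, Roth and Rothblum (1997). Theorem \ref{dynamic} uses the intertwining idea of Rogers and Pitman (1981). What is new is the use of path exchange to make conjectures true, and the existence theorems that follow.

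\subsection*{A motivating example}

\begin{example}[Three Doctors]\label{doctors}
Hospital $b_1$ has one post. It gets $2$ from hiring $a_1$, $1$ from hiring $a_2$, and $0$ from a vacancy. Clinic $b_2$ can hire only $a_3$, and gets $1$ if it does and $0$ otherwise. Doctor $a_2$ gets $1$ if hired and $0$ otherwise.

Doctors $a_1$ and $a_3$ each get $1$ when unmatched. At the hospital, $a_1$ gets $3$ if the clinic is empty and $0$ if $a_3$ competes with her from there. At the clinic, $a_3$ gets $2$ if $a_1$ is at the hospital to refer patients, and $0$ otherwise.

No matching is P-stable. A vacancy at the hospital is blocked by $(a_2,b_1)$. The other four matchings form a cycle: $a_1$ takes the post when the clinic is empty, $a_3$ then joins the clinic, $a_1$ quits, and $a_3$ quits. Worst-case reasoning stops the cycle where $a_2$ is hired and the clinic is empty, because $a_1$ may fear that taking the post would bring $a_3$ to the clinic. But her move would leave $a_3$ where he is, with no sign that anything had happened.

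\medskip
\noindent{\bf A stable lottery.} Let the hospital hire $a_1$ or $a_2$ with probability $1/2$ each. Independently, let the clinic hire $a_3$ with probability $2/3$. Both $a_1$ and $a_3$ then expect $1$ from a job, and nobody wants to block.

\medskip
\noindent{\bf True conjectures.} When $a_2$ is unmatched, he knows that $a_1$ has the post. For this belief also to be a correct forecast of quitting, the hospital must turn to $a_1$ when $a_2$ quits, and she must accept. She is willing to, being indifferent. Likewise the hospital turns to $a_2$ when $a_1$ quits. The lottery thus dictates the reactions. The task is to find, in every market, a lottery whose dictated reactions are also credible.
\end{example}

\section{Setup}

Let $A$ and $B$ be disjoint finite sets of agents, and let $N=A\cup B$. There is a finite set $E$ of {\bf contracts}. The set $N(e)$ of signatories of $e$ is either a pair $\{a,b\}$ with $a\in A$ and $b\in B$, or a single agent, in which case $e$ is a {\bf solo} contract. Every agent has at least one solo contract.

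A {\bf partial matching} is a set $m$ of contracts with disjoint sets of signatories. We write $m_i$ for the contract that $i$ holds in $m$, and call $i$ {\bf loose} if she holds none. A {\bf matching} is a partial matching in which nobody is loose. Let $\M$ be the set of matchings and $\M(e)$ the set of those containing $e$. Agent $i$ has an arbitrary von Neumann--Morgenstern utility $u_i:\M\to\mathbb R$. A {\bf market} is $\Gamma=\langle A,B,E,u\rangle$.

With one contract for each pair and one solo contract for each agent, this is the marriage model of NSS. With solo contracts only, it is an arbitrary finite normal-form game, whose actions are the contracts.

\paragraph*{Conjectures.} A {\bf system of conjectures} $q$ specifies a lottery $q_e\in\Delta(\M(e))$ for each contract. It induces the {\bf values}
\[
v_i(e)=\sum_{\nu}q_e(\nu)\,u_i(\nu),\qquad i\in N(e).
\]
A contract $f$ {\bf blocks} a partial matching $m$ at $v$ if every $i\in N(f)$ holds a contract in $m$ and has $v_i(f)>v_i(m_i)$. Each agent will also have an {\bf aspiration} $U_i\in\mathbb R$, which represents her going terms in the market.

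\paragraph*{Chains.} Let $m\oplus f$ be obtained from $m$ by cancelling the contracts that share a signatory with $f$ and adding $f$. When $e$ is signed as a deviation, we call the agents in $N(e)$ {\bf deviators} and the others {\bf outsiders}.

\begin{definition}[Chain]
Fix $v$ and $U$. A chain from a matching $\mu$ and a contract $e$ is a finite sequence $m^0=\mu\oplus e$, $m^t=m^{t-1}\oplus f^t$, in which each $f^t$ satisfies the following conditions:
\begin{enumerate}
\item its signatories are outsiders, and at least one of them is loose in $m^{t-1}$;
\item a signatory $k$ who is not loose has $v_k(f^t)\geq\min\{v_k(m^{t-1}_k),U_k\}$.
\end{enumerate}
\end{definition}

Only an agent who has lost her partner can start a new match. The agent she approaches accepts only if the offer is as good as what he holds or meets his aspiration. A deviation that abandons nobody changes nothing else.

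\section{Stability with Rational Expectations}

Given a lottery $p\in\Delta(\M)$, a {\bf reaction rule} $K$ specifies a lottery $K_e(\cdot\mid\mu)\in\Delta(\M(e))$ for each $e\in E$ and $\mu\in\supp p$. It describes what actually happens when $e$ is signed at $\mu$. We write $p(e)$ for $p(\M(e))$.

\begin{definition}[RE-stability]\label{RE}
A lottery $p$ is {\bf stable with rational expectations}, or RE-stable, if there are conjectures $q$, aspirations $U$ and a reaction rule $K$ with the following properties.
\begin{enumerate}
\item {\bf Unblocking.} $v_i(\mu_i)\geq U_i$ for all $i\in N$ and $\mu\in\supp p$, and every contract $e$ has a signatory $i$ with $v_i(e)\leq U_i$.
\item {\bf Credibility.} Every $\nu\in\supp K_e(\cdot\mid\mu)$ is the last term of a chain from $\mu$ and $e$, and no contract among outsiders blocks $\nu$ at $v$.
\item {\bf Correctness.} For every $e$, and every event $F$ with $p(F)>0$ that specifies the contracts held by the agents in $N(e)$,
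\[
\sum_{\mu}p(\mu\mid F)\,K_e(\cdot\mid\mu)=q_e .
\]
\end{enumerate}
\end{definition}

If $e\in\mu$, the only chain is the trivial one. Correctness therefore gives Bayes' rule: $q_e=p(\cdot\mid\M(e))$ whenever $p(e)>0$. So $v_i(\mu_i)$ is the true expected utility of an agent who knows her own contract and stays. By Correctness again, $v_i(e)$ is her true expected utility if $e$ is signed.

Unblocking says that each contract has a signatory who does not gain from it, whichever contract she draws. She does not gain from signing it before the draw either.

Credibility keeps the outsiders' values fixed, as Nash equilibrium keeps the other players' strategies fixed. Section \ref{foundation} examines this assumption. Since the former contracts of outsiders do not block $\nu$, no match between outsiders is dissolved to the strict detriment of both, as judged by $v$.

This is our main result. Proofs are in the Appendix.

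\begin{theorem}[Existence]\label{main}
Every market $\Gamma$ has an RE-stable lottery.
\end{theorem}

The definition adds no outcomes in either of the two classical cases.

\begin{proposition}[Gale--Shapley and Nash]\label{classical}
\
\begin{enumerate}
\item If each $u_i(\mu)$ depends only on $\mu_i$, a matching is in the support of some RE-stable lottery if and only if it is stable in the sense of Gale and Shapley.
\item If all contracts are solo, a lottery is RE-stable if and only if it is the distribution of a mixed Nash equilibrium.
\end{enumerate}
\end{proposition}

\begin{remark}[Why product weights]
Consider the marriage model, and suppose that $p$ has full support. If $a$ and $b$ are both single, their marriage abandons nobody. By Credibility and Correctness, the others are then distributed in the same way given that $a$ and $b$ are single and given that they are married to each other. So marrying them multiplies the probability of a matching by a constant $w_{ab}$, and $p(\mu)$ is proportional to the product of the $w_{ab}$ over the couples in $\mu$. The definition forces product weights here, just as it forces independent mixing in games.
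\end{remark}

We next compare the solution with those of NSS, stated in our notation. Let $\mathbf C$ assign a set $\mathbf C(e)\subseteq\M(e)$ to each contract. A contract $f$ \emph{$\mathbf C$-dominates} a matching $\nu$ if each $i\in N(f)$ strictly prefers everything in $\mathbf C(f)$ to everything in $\mathbf C(\nu_i)$. The system is \emph{self-undominated} if no $\nu\in\mathbf C(e)$ is $\mathbf C$-dominated by a contract among the outsiders of $e$. The \emph{rationalizable conjectures} $\mathbf C^\infty$ form the largest self-undominated system (NSS, Proposition 2).

A matching is \emph{rationalizable} if no contract $\mathbf C^\infty$-dominates it. It is \emph{conjecture-rationalizable stable} if there is no $f$ whose signatories all strictly prefer everything in $\mathbf C^\infty(f)$ to it.

\begin{proposition}[Refinement]\label{refine}
Let $p$ be RE-stable with conjectures $q$. Then $\supp q_e\subseteq\mathbf C^\infty(e)$ for all $e$, and every matching in $\supp p$ is rationalizable. If $p$ is degenerate, its matching is conjecture-rationalizable stable.
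\end{proposition}

The refinement is strict. On games, $\mathbf C$-dominance is the minimax domination of Halpern and Pass (2018), and it eliminates nothing in the prisoner's dilemma. Only mutual defection is RE-stable.

\section{An application: labor markets with peer effects}

Theorem \ref{main} applies to college admissions with peer effects if each seat is treated as an agent that shares its college's ranking of students. With flexible wages we can allow richer firms and obtain a sharper conclusion.

Let $A$ be a set of workers and $B$ a set of firms. A {\bf small} firm has one post, and a {\bf large} firm may hire any number of workers. In this section a matching is a set $\mu\subseteq A\times B$ in which each worker and each small firm appears at most once. The {\bf assignment} $\mu_k$ of agent $k$ is the set of pairs in $\mu$ that contain $k$. Utility is quasilinear in wages $t\in\mathbb R^{A\times B}$.

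Workers and small firms have arbitrary utilities $u_k(\mu)$. A worker may thus care about her colleagues, her spouse's job, or anything else. A large firm cares only about its own workforce and satisfies gross substitutes: if some wages rise, then for any previously optimal workforce there is a newly optimal one that keeps all its members whose wages did not rise.

A {\bf deviation} by a set $S$ of agents imposes some pairs and forbids others, each of these pairs having a member in $S$. Let $G$ be the set of matchings that comply with it, assumed nonempty. In its {\bf residual market}, the imposed and forbidden pairs are taken as given and all other pairs are for trade.

The reaction to a deviation uses the following operation, which also drives the proof of Theorem \ref{main}.

\begin{definition}[Switching]\label{switchdef}
Given two (partial) matchings $\mu,\nu$ and a set $S\subseteq N$, let $C$ consist of $S$ and all agents connected to $S$ by a path of matches from $\mu\cup\nu$. Then $\mu*_S\nu$ gives each agent in $C$ what she holds in $\nu$, and each other agent what she holds in $\mu$.
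\end{definition}

No match of $\mu$ or $\nu$ crosses the boundary of $C$, so $\mu*_S\nu$ is well defined.

A {\bf conditional probability system} $P$ is a family of lotteries $P(\cdot\mid G)$, one for each nonempty set $G$ of matchings, that is the limit of the conditionals of a single sequence of full-support lotteries. It defines the lottery $p=P(\cdot\mid\M)$ and the values
\[
v_k(x)=\sum_\nu P(\nu\mid\{\mu:\mu_k=x\})\,u_k(\nu).
\]
A matching is a {\bf competitive equilibrium} at $v$ and $t$ if each agent's assignment maximizes her value plus the wages she receives, or minus the wages she pays.

\begin{theorem}[Competitive Equilibrium]\label{wages}
Every such labor market has a conditional probability system $P$ and a wage vector $t$ with the following properties.
\begin{enumerate}
\item Every matching in $\supp p$ is a competitive equilibrium at $v$ and $t$.
\item For every deviation, all matchings in $\supp P(\cdot\mid G)$ are competitive equilibria of the residual market, at $v$ and a common wage vector.
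\item For every deviation by $S$, if $\mu\sim p$ and $\nu\sim P(\cdot\mid G)$ are independent, then $\mu*_S\nu$ has law $P(\cdot\mid G)$ conditional on the assignments of $S$ in $\mu$.
\end{enumerate}
\end{theorem}

Here all conjectures, on and off the path, come from one common prior. Wages do not depend on the draw, so they reveal nothing. By part 1, each agent has the same expected net payoff at every assignment she may draw. Whether she accepts an unexpected offer therefore does not depend on the draw, and a proposer learns nothing from being accepted. No wage offer benefits both parties: worker $a$ gains only at a wage above $t_{ab}$, while firm $b$, paying the going wages to its other workers, gains only below it.

\section{Dynamic Foundation and Limits}\label{foundation}

We return to the model without wages. An outsider whose partner changes knows that something has happened, and one may ask why she keeps her conjectures. In a market with turnover, doing so is exactly what Bayes' rule prescribes.

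\begin{theorem}[Steady State]\label{dynamic}
The lottery $p$ of Theorem \ref{main}, with its conjectures $q$ and rule $K$, can be chosen so that $p$ is the stationary law of an irreducible continuous-time Markov process $(X_t)$ on $\supp p$ with the following properties.
\begin{enumerate}
\item Let $X_0\sim p$. Conditional on the entire history of agent $i$'s contracts up to time $t$, the law of $X_t$ is $q_e$, where $e$ is her current contract.
\item If $p(e)>0$, every change of matching prescribed by $K_e$ is a transition of the process.
\item If $p(e)>0$ and $X_0\sim q_e$, the expected average utility of $i\in N(e)$, discounted at any rate $r>0$, is $(r\,v_i(e)+\bar u_i)/(1+r)$, where $\bar u_i=\sum_\mu p(\mu)u_i(\mu)$.
\end{enumerate}
\end{theorem}

A deviation to a contract in use looks like ordinary turnover. Forward-looking agents rank these contracts by $v$, however patient they are. The values can also be learned from experience: by the ergodic theorem, agent $i$'s average realized utility while she holds $e$ converges almost surely to $v_i(e)$.

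Other deviations may push an outsider below her aspiration, and one may prefer to assume that such a disturbance becomes public. Existence survives, whatever is then expected to follow.

\begin{theorem}[Public Disturbances]\label{public}
Fix any lotteries $L_e\in\Delta(\M(e))$, $e\in E$. There are $p,q,U,K$ satisfying Unblocking and Correctness in which the reaction to $e$ has the following form. A random chain runs, in which every contract signed after $e$ meets the aspirations of all its signatories. If it ends with nobody loose, its last term is the outcome. Otherwise the outcome is drawn from $L_e$.
\end{theorem}

By induction on the number of agents, $L_e$ can be taken to be a solution of this kind for the reduced market in which $e$ is fixed and commonly known. The outsiders then revise all their conjectures, as Li (1993) requires, after every deviation that the chain does not absorb.

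The last result shows what cannot be achieved. Say that a lottery is {\bf upset} if, at some matching in its support, all signatories of some contract expect a strict gain from signing it, under the true reaction rule.

\begin{proposition}[Limits]\label{limits}
In each of the following cases there is a market, with at most three agents, in which every lottery is upset under every permitted reaction rule.
\begin{enumerate}
\item Reactions are chains, and agents observe the whole matching.
\item Agents observe only their own contracts, abandoned agents stay single, and nobody else moves.
\item Agents observe only their own contracts, but each deviation is announced and the outsiders then form a stable matching of the reduced market.
\item Reactions are chains and agents observe only their own contracts, but a proposer also conditions on her offer being accepted.
\end{enumerate}
\end{proposition}

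By part 1, lotteries are needed. By parts 2 and 3, lotteries alone rescue neither P-stability nor Li's notion. Part 4 explains why the agents in Definition \ref{RE}, like those of NSS, draw no inference from a partner's willingness to deviate. With wages, as we saw, there is no such inference to draw.

\section{Discussion}

Worst-case reasoning is not needed for a general theory of matching with externalities. As in games, randomization lets every agent be right about the consequences of her choices. Two questions remain open.

\medskip
\noindent{\bf Convergence.} Theorem \ref{dynamic} describes a steady state in which experience confirms conjectures. It does not say that a market starting from wrong beliefs will reach it. By Proposition \ref{classical}, such a result would include convergence to Nash equilibrium in every finite game. The natural question is which classes of externalities permit it.

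\medskip
\noindent{\bf Coalitions and large firms.} We rule out gains for individuals and pairs only. For larger coalitions the core can be empty even under worst-case conjectures (Sasaki and Toda, 1996). In Theorem \ref{wages}, large firms have no externalities of their own, because conditional expectations need not preserve gross substitutes. We do not know how far either restriction can be relaxed.

\section*{Appendix}

We write $*_i$ for $*_{\{i\}}$. A lottery $\pi$ on (partial) matchings is {\bf switch-invariant} if
\[
\pi(m)\,\pi(m')=\pi(m*_Sm')\,\pi(m'*_Sm)\qquad\text{for all }m,m',S.
\]
The pair $(m*_Sm',\,m'*_Sm)$ has the same union as $(m,m')$, and hence the same set $C$. Switching it again returns $(m,m')$.

\begin{lemma}[Switching]\label{switch}
Let $\pi$ be switch-invariant. Let $F$ and $G$ be events of positive probability that depend only on what the agents in $S$ hold. If $m\sim\pi(\cdot\mid F)$ and $m'\sim\pi(\cdot\mid G)$ are independent, then $m*_Sm'\sim\pi(\cdot\mid G)$.
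\end{lemma}

\begin{proof}
On $S$, the matching $m'*_Sm$ agrees with $m$, and $m*_Sm'$ agrees with $m'$. So $(m,m')\mapsto(m'*_Sm,\,m*_Sm')$ maps $F\times G$ into itself. It is injective, hence bijective, and it preserves $\pi\otimes\pi$. Its second coordinate therefore has the law of $m'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We use four more lemmas. Normalize all utilities to lie in $[0,1]$.

For weights $w\in\mathbb R_+^E$, let $w(m)=\prod_{f\in m}w_f$. For $S\subseteq N$, let $Z_S$ be the sum of $w(m)$ over the partial matchings in which every agent of $S$ is loose, and let $Z=Z_\emptyset$. The empty partial matching has weight $1$, so $Z_S\geq1$. Define lotteries on partial matchings by
\[
\pi(m)=\frac{w(m)}{Z},\qquad
\pi^e(m)=\frac{w(m\setminus\{e\})}{Z_{N(e)}}\quad\text{for } m\ni e,
\]
and let $\ell_i=Z_{\{i\}}/Z$ be the probability under $\pi$ that $i$ is loose. All of these are continuous in $w$ on $\mathbb R_+^E$.

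Switching only redistributes contracts between two partial matchings, so $\pi$ is switch-invariant. The probability of $e$ is $\pi(e)=w_eZ_{N(e)}/Z$, and if $w_e>0$ then $\pi^e$ is $\pi$ conditioned on containing $e$.

Let $F$ specify the contracts of the agents in $N(e)$. For strictly positive $w$, Lemma \ref{switch} gives, for every $m''$,
\begin{equation}\label{key}
\sum_{m\in F}\sum_{m'}\pi(m)\,\pi^e(m')\,\mathbf 1\{m*_{N(e)}m'=m''\}=\pi(F)\,\pi^e(m'').
\end{equation}
By continuity, \eqref{key} holds for all $w\geq0$.

The next lemma relies on the market being two-sided.

\begin{lemma}\label{corr}
For every contract $e$, $\ \pi(e)\geq w_e\prod_{i\in N(e)}\ell_i$.
\end{lemma}

\begin{proof}
For a solo contract this is an equality. For $N(e)=\{a,b\}$ we must show that $Z_{\{a\}}Z_{\{b\}}\leq Z\,Z_{\{a,b\}}$.

Let $a$ be loose in $m$ and let $b$ be loose in $m'$. The agents connected to $a$ in $m\cup m'$ form a path starting at $a$, whose contracts belong alternately to $m'$ and $m$, beginning with $m'$. Each agent of $B$ on this path is reached by a contract of $m'$, so $b$ is not on it. Hence both $a$ and $b$ are loose in $m'*_am$. The map $(m,m')\mapsto(m*_am',\,m'*_am)$ is injective and preserves the product of the weights. Summing over $(m,m')$ gives the inequality.
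\end{proof}

Let $\mathcal R$ be the finite set of profiles $R$ in which each agent strictly ranks her own contracts. Say that $R$ {\bf agrees with} $v$ if $v_i(f)\geq v_i(g)$ whenever $i$ ranks $f$ above $g$.

\begin{lemma}[Repair]\label{repair}
For each contract $e$, partial matching $m\ni e$ and $R\in\mathcal R$, there is a matching $\rho(m,e,R)\in\M(e)$ with the following properties.
\begin{enumerate}
\item It is reached from $m$ by steps in which a loose agent signs either a solo contract or a contract with an outsider who ranks it above the contract he holds. In particular, $\rho(m,e,R)=m$ if nobody is loose.
\item If $R$ agrees with $v$ and no contract among outsiders blocks $m$ at $v$, then no such contract blocks $\rho(m,e,R)$ at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proceed in rounds. A round begins with the first loose agent, in some fixed order, as the mover. A contract of the mover is \emph{available} if it is solo, or if its other signatory is an outsider who holds a contract and ranks the new one higher. The mover signs her highest-ranked available contract. If this displaces someone, he becomes the mover. Otherwise the round ends.

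Within a round all movers are on one side. Each step but the last moves an agent of the other side up his ranking, and none of those agents moves down. So the round is finite. Each round reduces the number of loose agents by one, so the procedure ends in a matching. This proves part 1.

For part 2, suppose that a contract $f$ among outsiders blocks just after mover $i$ signs $g$. Every agent other than $i$ who now holds a contract also held one before the step, of weakly lower value. If $i\notin N(f)$, then $f$ already blocked before the step. If $i\in N(f)$, any other signatory of $f$ valued it strictly above his previous contract, so $f$ was available. Then $v_i(g)\geq v_i(f)$, and $f$ does not block. Hence no step creates a blocking contract.
\end{proof}

A {\bf completion rule} $\Phi$ assigns a lottery $\Phi(\cdot\mid m,e,R)\in\Delta(\M(e))$ to each $e$, each partial matching $m\ni e$ and each $R$, with probability one on $m$ when $m$ is a matching. Given $\sigma\in\Delta(\mathcal R)$ and lotteries $\pi^e$ on the partial matchings containing $e$, it defines the conjectures
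\begin{equation}\label{conj}
q_e=\sum_{R}\sum_{m}\sigma(R)\,\pi^e(m)\,\Phi(\cdot\mid m,e,R).
\end{equation}
Call a contract $f$ {\bf adequate} if $v_i(f)\geq U_i$ for all $i\in N(f)$.

\begin{lemma}[Market Clearing]\label{clearing}
For every completion rule there are $p\in\Delta(\M)$, $U$, $\sigma$ and lotteries $(\pi^e)_{e\in E}$ such that, with $v$ induced by \eqref{conj}:
\begin{enumerate}
\item[(a)] every contract $e$ has a signatory $i$ with $v_i(e)\leq U_i$;
\item[(b)] every contract of a matching in $\supp p$ is adequate, and so is every contract other than $e$ of a partial matching in $\supp\pi^e$;
\item[(c)] every $R\in\supp\sigma$ agrees with $v$;
\item[(d)] identity \eqref{key} holds with $p$ in place of $\pi$;
\item[(e)] $p$ is switch-invariant, and $\pi^e=p(\cdot\mid\M(e))$ whenever $p(e)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and let $\bar w=2/\delta^2$. Consider the points
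\[
(w,U,\sigma)\in[0,\bar w]^E\times[-1,2]^N\times\Delta(\mathcal R).
\]
Through \eqref{conj}, the values $v_i(e)\in[0,1]$ are continuous functions of such a point. So are the numbers $s_e=\min_{i\in N(e)}\bigl(v_i(e)-U_i\bigr)$. Map the point to the set of all $(w',U',\sigma')$ such that
\begin{itemize}
\item each $w'_e$ maximizes $s_e\,w'_e$ on $[0,\bar w]$;
\item each $U'_i$ maximizes $(\delta-\ell_i)\,U'_i$ on $[-1,2]$;
\item $\sigma'$ is supported on profiles that agree with $v$.
\end{itemize}
This correspondence has nonempty convex values. Its graph is closed, because agreement is defined by weak inequalities. By Kakutani's theorem it has a fixed point $(w,U,\sigma)$. We claim that $\ell_i=\delta$ for all $i$.

\noindent{\bf [1]} Suppose that $\ell_i<\delta$. Then $U_i=2$, so $s_e<0$ and $w_e=0$ for every contract $e$ of $i$. Thus $\ell_i=1$, a contradiction.

\noindent{\bf [2]} Suppose that $\ell_i>\delta$. Then $U_i=-1$, so a solo contract $e$ of $i$ has $s_e>0$ and $w_e=\bar w$. Thus $\pi(e)=\bar w\ell_i>1$, a contradiction.

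This proves the claim. Now if $s_e>0$ for some $e$, then $w_e=\bar w$, and Lemma \ref{corr} gives $\pi(e)\geq\bar w\delta^2=2$, which is impossible. Therefore
\begin{equation}\label{slack}
s_e\leq0\ \text{ for all } e,\qquad\text{and}\qquad s_e=0\ \text{ whenever } w_e>0 .
\end{equation}

Let $\delta\to0$ along a sequence on which $\pi$, all $\pi^e$, $U$ and $\sigma$ converge. Call the limit of $\pi$ by the name $p$, and keep the other names for the other limits. The values converge as well, by \eqref{conj}. Under $\pi$, someone is loose with probability at most $|N|\delta$, so $p\in\Delta(\M)$.

Part (a) is the limit of the first half of \eqref{slack}. A contract $f$ as in (b) has $w_f>0$ for all small $\delta$ in the sequence, so (b) follows from the second half. A profile in the support of the limit of $\sigma$ agrees with the values for all small $\delta$, which gives (c). Identity \eqref{key}, switch-invariance, and the identity $\pi(m)=\pi(e)\pi^e(m)$ for $m\ni e$ all pass to the limit. This gives (d) and (e).
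\end{proof}

\begin{lemma}\label{path}
Let $\mu$ be a matching and $m\ni e$ a partial matching. Starting from $\mu\oplus e$, let any loose agent who has a contract in $m$ sign it, and repeat as long as possible. The process ends at $\mu*_{N(e)}m$.
\end{lemma}

\begin{proof}
The contracts of $m$ have disjoint signatories, so none is cancelled once signed, and the process is finite. Let $D$ be the set of agents who sign a contract, $e$ included, or who become loose. Let $C$ be the set in Definition \ref{switchdef} for $S=N(e)$.

Each agent of $D\setminus N(e)$ is reached from an earlier one through a contract of $\mu$ or $m$. So $N(e)\subseteq D\subseteq C$. Conversely, the $\mu$-partner of an agent in $D$ is in $D$, because he either signs with her or loses his contract when she does. Her $m$-partner is in $D$ too, because at the end each agent of $D$ who has a contract in $m$ has signed it. Hence $D=C$. At the end, the agents in $D$ hold what they hold in $m$, and the others are untouched.
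\end{proof}

Now fix a completion rule and take the objects of Lemma \ref{clearing}. Define $K_e(\cdot\mid\mu)$ as follows. Draw $m\sim\pi^e$ and $R\sim\sigma$ independently, form $\mu'=\mu*_{N(e)}m$, and draw the outcome from $\Phi(\cdot\mid\mu',e,R)$.

\emph{Unblocking} follows from (a) and (b).

\emph{Correctness.} If $\mu\sim p(\cdot\mid F)$, then $\mu'\sim\pi^e$ by (d), independently of $R$. By \eqref{conj}, the outcome has law $q_e$.

These two arguments apply to every completion rule. For the last property, let $\Phi$ select $\rho(\mu',e,R)$ with probability one.

\emph{Credibility.} By Lemma \ref{path}, $\mu'$ is reached from $\mu\oplus e$ by loose agents signing contracts of $m\setminus\{e\}$. These involve only outsiders and are adequate by (b), so the steps form a chain. Each outsider who holds a contract in $\mu'$ holds an adequate one. By (a), no contract among outsiders blocks $\mu'$. By (c) and Lemma \ref{repair}, the repair steps continue the chain and end in a matching that no contract among outsiders blocks. \hfill$\blacksquare$

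\medskip
\noindent{\bf Proof of Proposition \ref{classical}.}

\noindent{\bf [1]} Without externalities, $v_i(e)$ is the utility of $e$ to $i$, whatever $q$ is. So Unblocking implies that every matching in $\supp p$ is stable.

Conversely, let $\mu$ be stable. Let $p$ be the point mass on $\mu$, set $U_i=u_i(\mu)$, and choose $R$ to agree with $v$. Let both $q_e$ and $K_e(\cdot\mid\mu)$ be the point mass on $\rho(\mu\oplus e,e,R)$. Unblocking is the stability of $\mu$, Credibility follows from Lemma \ref{repair}, and Correctness is immediate.

\noindent{\bf [2]} A deviation abandons nobody, so Credibility forces the outcome $\mu\oplus e$. Let $p$ be RE-stable. Correctness says that the law of the other players' actions given $\mu_i$ does not depend on $\mu_i$. Each player's action is thus independent of the others' actions jointly, so $p$ is the product of its marginals. The value $v_i(e)$ is then the expected payoff of action $e$, and Unblocking says that only best responses are played.

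Conversely, given a mixed equilibrium $p$, let $K_e$ lead to $\mu\oplus e$, let $q_e$ be the law of $\mu\oplus e$ under $p$, and let $U_i$ be $i$'s equilibrium payoff. Unblocking and Correctness hold. Credibility holds because the outsiders keep actions of maximal value. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Proposition \ref{refine}.} Let $\mathbf C(e)=\supp q_e$. If $f$ $\mathbf C$-dominates $\nu$, then taking expectations shows that $f$ blocks $\nu$ at $v$. By Correctness, each $\nu\in\mathbf C(e)$ is an outcome of $K_e$, so by Credibility no contract among outsiders blocks it. Hence $\mathbf C$ is self-undominated, and $\mathbf C\subseteq\mathbf C^\infty$.

If some $\mu\in\supp p$ were $\mathbf C^\infty$-dominated, it would be $\mathbf C$-dominated and so blocked at $v$, contrary to Unblocking.

Finally, let $p$ be the point mass on $\mu$. Each contract $f$ has a signatory with $v_i(f)\leq U_i\leq v_i(\mu_i)=u_i(\mu)$. So some $\nu\in\supp q_f\subseteq\mathbf C^\infty(f)$ has $u_i(\nu)\leq u_i(\mu)$. \hfill$\blacksquare$

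\medskip
\noindent{\bf Proof of Theorem \ref{wages}.} We use the theorem of Kelso and Crawford (1982), in the form given by Hatfield et al.\ (2013, Theorems 1 and 3). Suppose that each agent's value depends only on her own assignment, and that she either takes at most one partner or satisfies gross substitutes. Then there is a wage vector at which every matching that maximizes the sum of values is a competitive equilibrium.

Let $I$ be a compact interval containing all utilities. Consider arrays $v$ that give a number $v_k(x)\in I$ for each agent $k$ and each feasible assignment $x$. For $\beta>0$ let
\[
W_v(\mu)=\sum_k v_k(\mu_k),\qquad \pi_{v,\beta}(\mu)\propto\exp\bigl(\beta\,W_v(\mu)\bigr).
\]
This lottery has full support. Switching exchanges each agent's two assignments or leaves them in place, so it is switch-invariant.

The map that sends $v$ to the array of conditional expectations of $u_k$ given $\mu_k=x$ under $\pi_{v,\beta}$ is continuous and has entries in $I$. By Brouwer's theorem it has a fixed point $v^\beta$. Let $\beta\to\infty$ along a sequence on which $v^\beta$ converges to some $v$ and each $\pi_{v^\beta,\beta}(\cdot\mid G)$ converges to some $P(\cdot\mid G)$. Then $P$ is a conditional probability system with values $v$. For a large firm, $v_k$ is its own utility, so it satisfies gross substitutes.

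If $\mu,\nu\in G$ and $W_v(\mu)<W_v(\nu)$, the ratio of the probability of $\mu$ to that of $\nu$ tends to $0$. So $P(\cdot\mid G)$ is supported on the maximizers of $W_v$ in $G$. Taking $G=\M$ and applying the cited theorem gives part 1.

The residual market of a deviation satisfies the same hypotheses. Indeed, imposing or forbidding a pair amounts to fixing its wage very low or very high in a large firm's problem, and this preserves gross substitutes. The cited theorem therefore gives part 2.

For part 3, let $F$ specify the assignments of $S$, with $p(F)>0$. The event $G$ also depends only on the assignments of $S$. Apply Lemma \ref{switch} to $\pi_{v^\beta,\beta}$ and pass to the limit. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{dynamic}.} Take $p,q,K$ from the proof of Theorem \ref{main}. By Lemma \ref{clearing}(e), $p$ is switch-invariant, so its support is closed under switching. For distinct $\mu,\mu'\in\supp p$, define the transition rate
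\[
Q(\mu,\mu')=p\bigl(\{\nu:\mu*_i\nu=\mu'\}\bigr),
\]
where $i$ is any agent with $\mu_i\neq\mu'_i$. The choice of $i$ is immaterial: if $\mu*_i\nu=\mu'$, every agent whose contract changes is connected to $i$ in $\mu\cup\nu$. Complete $Q$ to a generator.

One can move from $\mu$ to any $\nu\in\supp p$ by switching one component of $\mu\cup\nu$ at a time, so the process is irreducible. The involution $(\mu,\nu)\mapsto(\mu*_i\nu,\nu*_i\mu)$ preserves $p\otimes p$, which gives
\begin{equation}\label{rev}
p(\mu)\,Q(\mu,\mu')=p(\mu')\,Q(\mu',\mu).
\end{equation}
In particular, $p$ is stationary.

Fix $i$ and a contract $e$ of hers with $p(e)>0$, so that $q_e=p(\cdot\mid\M(e))$. We compute $q_eQ$. By \eqref{rev}, the transitions that preserve $i$'s contract contribute zero. The transitions that change it amount to drawing $\nu\sim p$ at rate one and moving from $\mu$ to $\mu*_i\nu$; note that $\mu*_i\nu=\mu$ when $\nu_i=\mu_i$. By Lemma \ref{switch} with $F=\M(e)$ and $G=\M$, this move turns $q_e$ into $p$. Thus $q_eQ=p-q_e$. Since $pQ=0$, the law at time $t$ of the process started from $q_e$ is
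\begin{equation}\label{law}
\exp(-t)\,q_e+\bigl(1-\exp(-t)\bigr)\,p .
\end{equation}

We have $p=\sum_f p(f)\,q_f$, where $f$ runs over the contracts of $i$. So conditioning \eqref{law} on $i$ holding $f$ gives $q_f$. By induction, the law of $X_t$ given $i$'s contracts at finitely many times up to and including $t$ is the conjecture attached to her contract at $t$. Such observations generate her history, which proves part 1.

If $p(e)>0$, then $\pi^e=p(\cdot\mid\M(e))$. The reaction to $e$ then needs no repair, and it is $\mu*_i\nu$ for $i\in N(e)$ and some $\nu\in\supp p$. This proves part 2. Integrating $i$'s expected utility under \eqref{law} against $r\exp(-rt)\,dt$ proves part 3. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{public}.} Let $\Phi(\cdot\mid m,e,R)$ be the point mass on $m$ if $m$ is a matching, and $L_e$ otherwise. The proof of Theorem \ref{main} gives Unblocking and Correctness for this completion rule. Lemma \ref{path} and Lemma \ref{clearing}(b) give the stated form of the reaction. \hfill$\blacksquare$

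\medskip
\noindent{\bf Proof of Proposition \ref{limits}.} In each part, suppose that $p$ is not upset. In parts 2 and 3 the agents are $a_1,a_2,b$. The matching $\mu^i$ pairs $a_i$ with $b$, and $\mu^0$ leaves everyone single. These two markets are adapted from Examples 1 and 2 of NSS.

\noindent{\bf [1]} Let two agents with two solo contracts each play matching pennies. At every matching the loser gains by changing action, since nobody is abandoned and so nothing else changes.

\noindent{\bf [2]} Let $b$ rank $\mu^1\succ\mu^2\succ\mu^0$, let $a_1$ rank $\mu^0\succ\mu^1\succ\mu^2$, and let $a_2$ rank $\mu^2$ strictly first. At $\mu^1$, agent $a_1$ gains by leaving, so $p(\mu^1)=0$. At $\mu^0$, both $a_2$ and $b$ then gain by matching, so $p(\mu^0)=0$. Thus $\mu^2$ is certain, and $a_1$ and $b$ upset it.

\noindent{\bf [3]} Let $b$ rank $\mu^0$ strictly last. Let each $a_i$ rank the other man's marriage first, his own second, and $\mu^0$ last. If the married man leaves, the only stable matching of the reduced market marries the other man, so leaving is profitable. Thus $\mu^0$ is certain, and $a_1$ and $b$ upset it.

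\noindent{\bf [4]} Agent $b$ has no externalities, and prefers $a_1$ to $a_2$ to her solo contract. Agent $a_1$ is either with $b$ (\emph{in}) or solo (\emph{out}). Agent $a_2$ is with $b$ or holds one of two solo contracts $s,s'$. Utilities are:
\[
\begin{array}{c|ccccc}
 & (\mathit{in},s) & (\mathit{in},s') & (\mathit{out},s) & (\mathit{out},s') & (\mathit{out},b)\\\hline
a_1 & 2 & 0 & 1 & 1 & 1\\
a_2 & 2 & 3 & 2 & 0 & 1
\end{array}
\]
We exclude the five matchings from $\supp p$ in turn.
\begin{itemize}
\item At $(\mathit{out},b)$, agent $a_2$ moves to $s$ and gets $2$ instead of $1$, whatever $b$ does next.
\item At $(\mathit{out},s')$, agent $a_2$ proposes to $b$. She accepts exactly when $a_1$ is out, and he then gets $1$ instead of $0$.
\item At $(\mathit{out},s)$, agent $a_1$ can now deduce that $a_2$ holds $s$. Signing with $b$ abandons nobody and benefits both signatories.
\item So $a_1$ is in for certain. At $(\mathit{in},s)$, agent $a_2$ moves to $s'$.
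\item So $(\mathit{in},s')$ is certain, and $a_1$ gains by leaving. \hfill$\blacksquare$
\end{itemize}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bennett, E. (1983). The aspiration approach to predicting coalition formation and payoff distribution in sidepayment games. \emph{International Journal of Game Theory} 12, 1--28.
\item Bich, P. and L. Morhaim (2020). On the existence of pairwise stable weighted networks. \emph{Mathematics of Operations Research} 45, 1393--1404.
\item Blum, Y., A. E. Roth and U. G. Rothblum (1997). Vacancy chains and equilibration in senior-level labor markets. \emph{Journal of Economic Theory} 76, 362--411.
\item Castera, R., J. Fixary and R. Laraki (2026). A unified framework for weighted hypergraphic networks and fractional matching. arXiv:2602.18779.
\item Chakraborty, A., A. Citanna and M. Ostrovsky (2010). Two-sided matching with interdependent values. \emph{Journal of Economic Theory} 145, 85--105.
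\item Doval, L. and P. Schenone (2024). Consistent conjectures in dynamic matching markets. arXiv:2407.04857.
\item Fisher, J. C. D. and I. E. Hafalir (2016). Matching with aggregate externalities. \emph{Mathematical Social Sciences} 81, 1--7.
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. \emph{Econometrica} 89, 2929--2974.
\item Hafalir, I. E. (2008). Stability of marriage with externalities. \emph{International Journal of Game Theory} 37, 353--369.
\item Halpern, J. Y. and R. Pass (2018). Game theory with translucent players. \emph{International Journal of Game Theory} 47, 949--976.
\item Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2013). Stability and competitive equilibrium in trading networks. \emph{Journal of Political Economy} 121, 966--1005.
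\item Heilmann, O. J. and E. H. Lieb (1972). Theory of monomer-dimer systems. \emph{Communications in Mathematical Physics} 25, 190--232.
\item Jehiel, P. and D. Samet (2007). Valuation equilibrium. \emph{Theoretical Economics} 2, 163--185.
\item Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1483--1504.
\item Li, S. (1993). Competitive matching equilibrium and multiple principal-agent models. Discussion paper, University of Minnesota.
\item Liu, Q. (2020). Stability and Bayesian consistency in two-sided markets. \emph{American Economic Review} 110, 2625--2666.
\item Nash, J. F. (1950). Equilibrium points in $n$-person games. \emph{Proceedings of the National Academy of Sciences} 36, 48--49.
\item Nicol\`o, A., P. Salmaso and R. D. Saulle (2026). Rationalizable behavior in matching with externalities. arXiv:2606.28028.
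\item Pycia, M. and M. B. Yenmez (2023). Matching with externalities. \emph{Review of Economic Studies} 90, 948--974.
\item Rogers, L. C. G. and J. W. Pitman (1981). Markov functions. \emph{Annals of Probability} 9, 573--582.
\item Rostek, M. and N. Yoder (2024). Matching with strategic consistency. Working paper.
\item Roth, A. E., U. G. Rothblum and J. H. Vande Vate (1993). Stable matchings, optimal assignments, and linear programming. \emph{Mathematics of Operations Research} 18, 803--828.
\item Roth, A. E. and J. H. Vande Vate (1990). Random paths to stability in two-sided matching. \emph{Econometrica} 58, 1475--1480.
\item Sasaki, H. and M. Toda (1996). Two-sided matching problems with externalities. \emph{Journal of Economic Theory} 70, 93--108.
\item Spohn, W. (2003). Dependency equilibria and the causal structure of decision and game situations. \emph{Homo Oeconomicus} 20, 195--255.
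\item van den Berg, J. (1999). On the absence of phase transition in the monomer-dimer model. In M. Bramson and R. Durrett (eds.), \emph{Perplexing Problems in Probability}. Birkh\"auser.
\end{list}
}

\end{document}
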